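# The fastest decay on a dense set of orbits: sharp forms of a theorem of Badea and Seifert

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a power-bounded operator on a reflexive Banach space with $\sigma(T)\cap\mathbb T\subseteq\{1\}$ and $\|R(e^{i\theta},T)\|=O(|\theta|^{-\alpha})$. Badea and Seifert proved that $T^nx$ converges superpolynomially fast for all $x$ in a dense subspace. We determine the optimal rate. For $\alpha>1$, a rate $e^{-w_n}$ is guaranteed on a dense subspace if and only if $\sum(w_n/n)^{1+1/\alpha}<\infty$. We also settle the case $\alpha=1$. For superpolynomial convergence alone, integrability of $\log^+\|R(e^{i\theta},T)\|$ suffices, and this condition is sharp. For products of $N\ge3$ orthogonal projections the exact condition is $\sum(w_n/n)^{(2N-2)/(N-2)}<\infty$.

## 1. Introduction

Banach spaces are complex and non-zero. We write $R(\lambda,T)=(\lambda-T)^{-1}$ and $Z_T=\overline{\operatorname{Ran}(I-T)}$. Call $T\in\mathcal B(X)$ *admissible* if it is power-bounded and $\sigma(T)\cap\mathbb T\subseteq\{1\}$. For $\alpha\ge1$, let $\mathcal R_\alpha$ be the class of admissible operators, on arbitrary Banach spaces, such that
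$$\|R(e^{i\theta},T)\|=O(|\theta|^{-\alpha}),\qquad\theta\to0 .$$

### Known results

The main theorem of Badea and Seifert [3, Theorem 2.1] concerns $T\in\mathcal R_\alpha$ on a reflexive space. It states that $X=\operatorname{Fix}T\oplus Z_T$ and that $T^n$ converges strongly to the associated projection $P_T$, either exponentially fast or arbitrarily slowly. These assertions do not use the resolvent bound. The quantitative assertion, which does, is that on some dense subspace
$$\|T^nx-P_Tx\|=o(n^{-k})\quad\text{for every }k. \tag{1.1}$$

For products of orthogonal projections, (1.1) was proved earlier in [2], and Reich and Zalas [13] transferred it to simultaneous projections. Other work gives polynomial rates on prescribed subspaces [5, 14], or estimates $\|T^n(I-T)^k\|$ or $\|T^nS\|$ for a prescribed operator $S$ [1, 15, 16]. To my knowledge, (1.1) is the best rate previously known on a dense subspace, both for $\mathcal R_\alpha$ and for general products of three or more orthogonal projections.

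### New results

A *weight* is a non-decreasing unbounded sequence $w=(w_n)_{n\ge0}$ of non-negative numbers. Put
$$E_w(T)=\{x\in X:\ \|T^nx\|=O(e^{-w_n})\}.$$
This is a linear subspace of $Z_T$, because $x-T^nx\in\operatorname{Ran}(I-T)$. We say that $T$ *attains* $w$ if $E_w(T)$ is dense in $Z_T$. For admissible $T$ on a reflexive space, this means exactly that
$$\|T^nx-P_Tx\|=O(e^{-w_n})\quad\text{for all $x$ in a dense subspace of }X.$$
With this formulation we shall not need reflexivity.

**Theorem A (the optimal rate).**

(a) *Let $\alpha>1$. A weight $w$ is attained by every $T\in\mathcal R_\alpha$ if and only if*
$$\sum_{n\ge1}\Big(\frac{w_n}{n}\Big)^{1+1/\alpha}<\infty .$$
*Moreover, there is a single Hilbert space contraction $T\in\mathcal R_\alpha$, with $Z_T=X$, such that $E_w(T)=\{0\}$ whenever the series diverges.*

(b) *A weight $w$ is attained by every $T\in\mathcal R_1$ if and only if $w_n=O(n^{1/2+\varepsilon})$ for every $\varepsilon>0$.*

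Under the hypotheses of [3, Theorem 2.1], the estimate (1.1) therefore improves to
$$\|T^nx-P_Tx\|=O\Big(\exp\Big(-\frac{n^{1/(\alpha+1)}}{(\log n)^{b}}\Big)\Big)\qquad\text{for any fixed }b>\frac{\alpha}{\alpha+1}.$$
For $\alpha>1$ this fails in general when $b=\alpha/(\alpha+1)$.

The next theorem removes the assumption of polynomial growth. A *gauge* is a non-decreasing Lipschitz function $m:[0,\pi]\to[0,\infty)$ that is positive on $(0,\pi]$ and satisfies $\int_0^\pi m(t)t^{-2}\,dt<\infty$. Examples are $t^\alpha$ with $\alpha>1$ and $\exp(-t^{-\gamma})$ with $\gamma>0$. Let $\mathcal R(m)$ be the class of admissible operators with $\|R(e^{i\theta},T)\|=O(1/m(|\theta|))$.

**Theorem B (the optimal hypothesis).**

(a) *If $T$ is admissible and $\int_{-\pi}^{\pi}\log^+\|R(e^{i\theta},T)\|\,d\theta<\infty$, then $T$ attains a weight with $w_n/\log n\to\infty$.*

(b) *If $m$ is a gauge with $\int_0^\pi\log(1/m(t))\,dt=\infty$, there is a Hilbert space contraction $T\in\mathcal R(m)$, with $Z_T=X$, for which no $x\ne0$ satisfies $\|T^nx\|=O(n^{-\delta})$ for any $\delta>0$.*

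(c) *Let $m$ be a gauge and $w$ a weight with $\liminf w_n/\log n>0$. Then $w$ is attained by every $T\in\mathcal R(m)$ if and only if*
$$\int_0^\pi\sup_{n\ge0}\big(w_n-\kappa n\,m(t)\big)\,dt<\infty\quad\text{for every }\kappa>0 .$$

For example, (1.1) survives resolvent growth $\exp(|\theta|^{-\gamma})$ precisely when $\gamma<1$.

For the method of alternating projections, the optimal rate depends on the number of subspaces.

**Theorem C (cyclic projections).** *Let $N\ge3$. A weight $w$ is attained by every product $T=P_N\cdots P_1$ of $N$ orthogonal projections on a Hilbert space if and only if*
$$\sum_{n\ge1}\Big(\frac{w_n}{n}\Big)^{\frac{2N-2}{N-2}}<\infty .$$
*Moreover, there is one such product $T\neq0$, with $T^n\to0$ strongly, such that $E_w(T)=\operatorname{Ker}T$ whenever the series diverges.*

Thus the rate $\exp(-n^\gamma)$ is guaranteed on a dense set of starting points exactly when
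$$\gamma<\frac{N}{2N-2}.$$
For three subspaces the threshold is $3/4$. For two subspaces, by contrast, the spectral theorem gives a dense set of exponentially convergent orbits.

### Sources of the methods

The use of outer functions and Legendre transforms comes from the classical theory of quasi-analytic classes. Related ideas underlie the theory of Gevrey vectors of unbounded operators [4]. Lemma 3.1 is a variant of M. G. Krein's theorem on entire functions of bounded type. The planar region used in Section 6 appears in quantum information theory as the range of the Bargmann invariants, which are the traces of products of rank-one projections [10, 12, 17]. Passing to a product space is a standard device for projection methods [11].

Apart from textbook facts on Hardy spaces and complex analysis (see [8, 9]), the only external result used in the proofs of Theorems A–C is the Crouzeix–Palencia theorem, stated in Section 6.

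## 2. Two lemmas on weights

For a weight $w$ and $s>0$ put
$$w^*(s)=\sup_{n\ge0}(w_n-ns)\in[0,\infty].$$
The function $w^*$ is non-increasing, and
$$e^{-ns}e^{-w^*(s)}\le e^{-w_n}\qquad(n\ge0). \tag{2.1}$$

**Lemma 2.1.** *Let $\beta,\kappa>0$. Then $\int_0^\pi w^*(\kappa t^{1/\beta})\,dt<\infty$ if and only if $\sum_{n\ge1}(w_n/n)^{1+\beta}<\infty$.*

*Proof.* By substitution and monotonicity, the integral is finite if and only if $\int_0^bw^*(s)s^{\beta-1}ds<\infty$ for one, and then every, $b>0$.

Suppose the series converges. Grouping the indices $2^j\le n<2^{j+1}$ gives
$$w^*(s)\le w_0+\sum_{j\ge0}(w_{2^{j+1}}-2^js)_+ .$$
Since $w$ is non-decreasing,
$$\int_0^\infty(w_{2^{j+1}}-2^js)_+\,s^{\beta-1}ds=\frac{w_{2^{j+1}}^{1+\beta}\,2^{-j\beta}}{\beta(\beta+1)}\le C_\beta\sum_{2^{j+1}\le n<2^{j+2}}\Big(\frac{w_n}{n}\Big)^{1+\beta}.$$
Summing over $j$ shows that the integral is finite.

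Conversely, suppose the integral is finite. Then $w^*$ is finite everywhere, so $b=\sup_{n\ge1}w_n/(2n)$ is finite. If $w_n/(2n)>s$, then $w^*(s)>ns$. Hence at most $w^*(s)/s$ indices $n\ge1$ satisfy $w_n/(2n)>s$, and
$$\sum_{n\ge1}\Big(\frac{w_n}{2n}\Big)^{1+\beta}\le(1+\beta)\int_0^bs^\beta\,\frac{w^*(s)}{s}\,ds<\infty.\qquad\square$$

For $\psi\in H^\infty$, let $M_\psi$ denote multiplication by $\psi$ on the Hardy space $H^2$. If $|\psi|<1$ almost everywhere on $\mathbb T$, then $M_\psi^n\to0$ strongly by dominated convergence, so $Z_{M_\psi}=H^2$. All our lower bounds come from the following lemma.

**Lemma 2.2.** *Let $\psi\in H^\infty$ satisfy $|\psi(e^{it})|\ge e^{-\mu(t)}$ for almost every $t\in(0,\pi)$, where $\mu:(0,\pi]\to(0,\infty)$ is non-decreasing. If $E_w(M_\psi)\ne\{0\}$, then $\int_0^\pi w^*(\mu(t))\,dt<\infty$.*

*Proof.* Choose $0\ne f\in H^2$ with $\int_{-\pi}^\pi|\psi^nf|^2dt\le e^{-2w_n}$ for all $n$. Put $t_j=2^{-j}\pi$ and $I_j=(t_{j+1},t_j)$ for $j\geq 0$. Then
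$$\int_{I_j}|f|^2dt\le\inf_n e^{-2w_n+2n\mu(t_j)}=e^{-2w^*(\mu(t_j))}.$$
Jensen's inequality gives
$$2|I_j|\,w^*(\mu(t_j))\le|I_j|\log\frac1{|I_j|}-2\int_{I_j}\log|f|\,dt .$$
Since $\log|f|\in L^1(\mathbb T)$, the right side is summable over $j$. Finally,
$$\int_{I_j}w^*(\mu(t))\,dt\le2|I_{j+1}|\,w^*(\mu(t_{j+1})).\qquad\square$$

## 3. Construction of rapidly decaying orbits

We construct an operator whose range consists of rapidly decaying vectors. The next lemma will show that this range is dense in $Z_T$.

**Lemma 3.1.** *Let $g$ be holomorphic on $\mathbb C\setminus\{1\}$. Suppose that $|g(\lambda)|\le C/(|\lambda|-1)$ for $|\lambda|>1$, and that $\log|g|$ is bounded above in $\mathbb D$ by the Poisson integral of a non-negative function in $L^1(\mathbb T)$. Then $g(\lambda)=c/(\lambda-1)$ for a constant $c$.*

*Proof.* Since $g(\infty)=0$, the function $u(\zeta)=g\big(\frac{\zeta-1}{\zeta+1}\big)$ is entire, with $u(-1)=0$. Write $\zeta=\xi+i\eta$. The hypotheses become
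$$|u(\zeta)|\le C\,\frac{(1+|\zeta|)^2}{|\xi|}\qquad(\xi<0) \tag{3.1}$$
and
$$\log^+|u(\zeta)|\le\int_{\mathbb R}\frac{\xi\,k(t)}{\xi^2+(\eta-t)^2}\,dt\qquad(\xi>0),$$
where $k\ge0$ and $\int k(t)(1+t^2)^{-1}dt<\infty$.

The area integral of $\xi/(\xi^2+(\eta-t)^2)$ over $\{|\zeta|<\rho,\ \xi>0\}$ is always at most $\pi\rho$. If $|t|\ge2\rho$, it is at most $2\pi\rho^3/t^2$. So it is at most $5\pi\rho^3/(\rho^2+t^2)$ for all $t$. By (3.1) and dominated convergence,
$$\iint_{|\zeta|<\rho}\log^+|u|\le O(\rho^2\log\rho)+5\pi\rho^3\int_{\mathbb R}\frac{k(t)}{\rho^2+t^2}\,dt=o(\rho^3)\qquad(\rho\to\infty).$$
The sub-mean value inequality on the disc with centre $\zeta$ and radius $|\zeta|$ now gives $\log^+|u(\zeta)|=o(|\zeta|)$.

Thus $(u(\zeta)-u(0)-u'(0)\zeta)/\zeta^2$ is entire of exponential type zero. By (3.1) it is bounded on the line $\xi=-1$. The Phragmén–Lindelöf principle shows that it is bounded on both sides of this line, so it is constant. Hence $u$ is a polynomial.

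By (3.1) on the negative real axis, $u$ has degree at most one. It is therefore a multiple of $\zeta+1=2/(1-\lambda)$. $\square$

For admissible $T$ put
$$d(\theta)=\inf_{\|x\|=1}\|(e^{i\theta}-T)x\| .$$
This function is $2\pi$-periodic and $1$-Lipschitz. It equals $1/\|R(e^{i\theta},T)\|$ when $e^{i\theta}\notin\sigma(T)$.

**Proposition 3.2.** *Let $T$ be admissible and let $w$ be a weight such that*
$$\int_{-\pi}^{\pi}\Big(\log^+\frac1{d(\theta)}+w^*\big(d(\theta)/8\big)\Big)\,d\theta<\infty. \tag{3.2}$$
*Then there is $B\in\mathcal B(X)$, commuting with $T$, such that $\|T^nB\|=O(e^{-w_n})$ and $\overline{\operatorname{Ran}B}=Z_T$. In particular, $T$ attains $w$.*

*Proof.* Suppose first that $1\notin\sigma(T)$, and let $d_0=\min d>0$. Then $r(T)\le1-d_0<e^{-d_0}$. Also $w^*(d_0)<\infty$, by (3.2) and the continuity of $d$. By (2.1) we may take $B=I$.

Now let $1\in\sigma(T)$, so that $d(\theta)\le|e^{i\theta}-1|$. Since $d(0)=0$, condition (3.2) forces $w^*(s)<\infty$ for all $s>0$. Hence
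$$h(t)=w^*\big(d(t)/8\big)+\log\frac4{d(t)}$$
is non-negative, integrable, and locally bounded away from $2\pi\mathbb Z$. Define the outer function
$$F(z)=\exp\Big(-\int_{-\pi}^{\pi}\frac{e^{it}+z}{e^{it}-z}\,h(t)\,dt\Big),\qquad z\in\mathbb D .$$
Then $|F|\le1$, and $1/F$ is bounded near each point of $\mathbb T\setminus\{1\}$.

*Step 1: a pointwise bound.* Let $\lambda=re^{i\theta}$ with $0<1-r\le d(\theta)/4$. By the Neumann series, $\lambda\notin\sigma(T)$ and $\|R(\lambda,T)\|\le2/d(\theta)$. For $|t-\theta|\le1-r$ we have $d(t)\le2d(\theta)$, and
$$h(t)\ge w^*\big(d(\theta)/4\big)+\log\frac2{d(\theta)},\qquad \frac{1-r^2}{|e^{it}-\lambda|^2}\ge\frac1{2(1-r)} .$$
Keeping only these $t$ in the Poisson integral for $-\log|F(\lambda)|$, we obtain
$$|F(\lambda)|\,\|R(\lambda,T)\|\le e^{-w^*(d(\theta)/4)}\le1. \tag{3.3}$$
By taking radial limits, the same bound holds almost everywhere on $\mathbb T$.

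*Step 2: decay.* Define the Bochner integral
$$B=\frac1{2\pi i}\int_{\mathbb T}F(\lambda)R(\lambda,T)\,d\lambda .$$
It commutes with $T$. Since $TR(\lambda,T)=\lambda R(\lambda,T)-I$ and $\int_{\mathbb T}\lambda^kF(\lambda)\,d\lambda=0$ for $k\ge0$,
$$T^nB=\frac1{2\pi i}\int_{\mathbb T}\lambda^nF(\lambda)R(\lambda,T)\,d\lambda. \tag{3.4}$$

For $0<\tau\le1/4$, let $\Gamma_\tau$ be the Lipschitz curve $\theta\mapsto(1-\tau d(\theta))e^{i\theta}$, $0\le\theta\le2\pi$. The integral of $\lambda^nF(\lambda)R(\lambda,T)$ over $\Gamma_\tau$ does not depend on $\tau$. To see this, apply Cauchy's theorem between two such curves on the range $\varepsilon\le\theta\le2\pi-\varepsilon$. By (3.3), the omitted arcs and the two radial segments contribute $O(\varepsilon)$.

As $\tau\to0$, this integral tends to the integral over $\mathbb T$, by dominated convergence. So we may replace $\mathbb T$ by $\Gamma_{1/4}$ in (3.4). This curve has length at most $4\pi$, and on it $|\lambda|^n\le e^{-nd(\theta)/4}$. By (3.3) and (2.1),
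$$\|T^nB\|\le2e^{-w_n}.$$
In particular $\operatorname{Ran}B\subseteq E_w(T)\subseteq Z_T$.

*Step 3: density.* Let $y\in X^*$ annihilate $\operatorname{Ran}B$. Fix $x\in X$ and put $g(\lambda)=\langle R(\lambda,T)x,y\rangle$ for $|\lambda|\ge1$, $\lambda\ne1$. The function $Fg$ is bounded on $\mathbb T$. By (3.4),
$$\int_{\mathbb T}\lambda^nF(\lambda)g(\lambda)\,d\lambda=2\pi i\,\langle BT^nx,y\rangle=0\qquad(n\ge0).$$
So $Fg$ is the boundary function of some $G\in H^\infty$. Define $g=G/F$ in $\mathbb D$.

The extended function $g$ is bounded near each point of $\mathbb T\setminus\{1\}$, and its radial limits from the two sides agree almost everywhere. Apply Cauchy's formula to the inner and outer parts of a small polar rectangle around such a point. The integrals along $\mathbb T$ cancel, so $g$ is holomorphic across $\mathbb T\setminus\{1\}$.

In $\mathbb D$, $\log|g|$ is at most the Poisson integral of $2\pi h+\log^+\|G\|_\infty$. For $|\lambda|>1$, power-boundedness gives $|g(\lambda)|\le C/(|\lambda|-1)$. By Lemma 3.1,
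$$\sum_{n\ge0}\langle T^nx,y\rangle\lambda^{-n-1}=g(\lambda)=c\sum_{n\ge0}\lambda^{-n-1}\qquad(|\lambda|>1).$$
Hence $\langle x-Tx,y\rangle=0$. As $x$ was arbitrary, $y$ annihilates $Z_T$. The Hahn–Banach theorem completes the proof. $\square$

## 4. Extremal operators, and proofs of Theorems A(a) and B

**Proposition 4.1.** *Let $m$ be a gauge. For every sufficiently small $\varepsilon>0$ there is a contraction $T_\varepsilon\in\mathcal R(m)$ on $H^2$, with $Z_{T_\varepsilon}=H^2$, such that for every weight $w$,*
$$E_w(T_\varepsilon)\ne\{0\}\quad\Longrightarrow\quad\int_0^\pi w^*(\varepsilon m(t))\,dt<\infty .$$

*Proof.* Necessarily $m(0)=0$, so $m(t)\le Lt$, where $L$ is the Lipschitz constant of $m$. Put
$$a(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{it}+z}{e^{it}-z}\,m(|t|)\,dt,\qquad z\in\mathbb D .$$
Write $\delta=|1-z|$. We claim that, for a constant $A$ independent of $z$,
$$\operatorname{Re}a(z)\ge\tfrac12m(\delta/4),\qquad|a(z)|\le A\delta. \tag{4.1}$$

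For $|t|\le\delta/4$, the Poisson kernel $(1-|z|^2)/|e^{it}-z|^2$ is at most $2\delta/(3\delta/4)^2$. So this arc has harmonic measure at most $8/(9\pi)<1/2$. The first inequality follows because $m$ is non-decreasing.

For the second inequality, note that $\frac{e^{it}+1}{e^{it}-1}m(|t|)$ is bounded and odd, so its integral vanishes. Subtracting it from the integrand gives
$$a(z)=\frac{z-1}{\pi i}\int_{\mathbb T}\frac{b(\xi)}{\xi-z}\,d\xi,\qquad b(e^{it})=\frac{m(|t|)}{e^{it}-1}.$$
The function $b$ is bounded. We must bound the last integral uniformly in $z$.

Let $J=\{\xi\in\mathbb T:|\xi-z|<\delta/2\}$. Outside $J$ we have $|\xi-1|\le3|\xi-z|$, so that part of the integral is at most $C\int_0^\pi m(t)t^{-2}dt$ in modulus.

If $J$ is non-empty, it is an arc of length at most $\pi\delta$, and it contains the point $\xi_0\in\mathbb T$ nearest to $z$. On $J$ we have $|\xi-1|\ge\delta/2$, and therefore
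$$|b(\xi)-b(\xi_0)|\le C|\xi-\xi_0|/\delta\le2C|\xi-z|/\delta .$$
Also $|\int_J(\xi-z)^{-1}d\xi|\le2\pi$, since the endpoints of $J$ are equidistant from $z$. So the integral over $J$ is uniformly bounded as well. This proves (4.1).

Let $0<\varepsilon\le1/(4\pi A)$, $\psi=e^{-\varepsilon a}$ and $T_\varepsilon=M_\psi$. Take $0<|\theta|\le\pi$ and $z\in\mathbb D$.

- If $\delta\le4|\theta|$, then $|1-\psi(z)|\le\varepsilon|a(z)|\le|\theta|/\pi$. Since $|e^{i\theta}-1|\ge 2|\theta|/\pi$, we get $|e^{i\theta}-\psi(z)|\ge|\theta|/\pi\ge m(|\theta|)/(\pi L)$.
- If $\delta>4|\theta|$, then $|e^{i\theta}-\psi(z)|\ge1-|\psi(z)|\ge1-e^{-\varepsilon m(|\theta|)/2}$.

In both cases $|e^{i\theta}-\psi(z)|\ge c_\varepsilon m(|\theta|)$, with $c_\varepsilon>0$ independent of $z$ and $\theta$. Hence $T_\varepsilon\in\mathcal R(m)$.

Finally, $|\psi(e^{it})|=e^{-\varepsilon m(|t|)}<1$ almost everywhere. So $Z_{T_\varepsilon}=H^2$, and Lemma 2.2 gives the stated implication. $\square$

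**Proof of Theorem A(a).** If $T\in\mathcal R_\alpha$, then $d(\theta)\ge c|\theta|^\alpha$ on $[-\pi,\pi]$ for some $c>0$. If the series converges, Lemma 2.1 with $\beta=1/\alpha$ gives (3.2), so $T$ attains $w$.

For the converse, fix one operator $T_\varepsilon$ from Proposition 4.1 with $m(t)=t^\alpha$. By Lemma 2.1, $E_w(T_\varepsilon)=\{0\}$ whenever the series diverges. $\square$

**Proof of Theorem B.** (a) For $k\ge1$ and $s>0$, elementary calculus gives
$$\sup_{n\geq 0}\,(k\log(1+n)-ns)\le k\log^+(k/s).$$
Since $\log^+(1/d)$ is integrable, we can choose $a_k\ge k^2$ so large that
$$\int_{-\pi}^\pi\Big(k\log^+\frac{8k}{d(\theta)}-a_k\Big)_+d\theta\le2^{-k}.$$
Put $w_n=\sup_{k\geq1}(k\log(1+n)-a_k)_+$. For each $n$ only finitely many terms are non-zero. Thus $w$ is a weight, and $w_n/\log n\to\infty$. Moreover,
$$w^*(s)\le\sum_{k\ge1}\big(k\log^+(k/s)-a_k\big)_+ .$$
So (3.2) holds and Proposition 3.2 applies.

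For (b) and (c) we use the following observation. If $w_n\ge\delta\log(1+n)-C$ for all $n$, then the choice $n=\lfloor1/s\rfloor$ gives
$$w^*(s)\ge\delta\log(1/s)-C-1. \tag{4.2}$$

(b) Fix an operator $T_\varepsilon$ from Proposition 4.1. For $w_n=\delta\log(1+n)$, (4.2) gives $\int_0^\pi w^*(\varepsilon m(t))\,dt=\infty$. Hence $E_w(T_\varepsilon)=\{0\}$.

(c) Suppose the integral condition holds and $T\in\mathcal R(m)$. Then $d(\theta)\ge c\,m(|\theta|)$, so $w^*(d/8)$ is integrable. By (4.2), $\log^+(1/d)$ is integrable too, and Proposition 3.2 applies.

Conversely, suppose every $T\in\mathcal R(m)$ attains $w$. Proposition 4.1 gives the integral condition for all small $\kappa$, and monotonicity of $w^*$ gives it for all $\kappa>0$. $\square$

## 5. Sectors, and the proof of Theorem A(b)

Throughout this section,
$$0<\omega<\frac\pi2,\qquad\beta=\frac\pi{2\omega}>1,\qquad\Sigma_\omega=\{1\}\cup\{\lambda\neq1:|\arg(1-\lambda)|\le\omega\}.$$
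If $\lambda\in\Sigma_\omega$ and $|1-\lambda|\le\cos\omega$, then $|\lambda|^2\le1-|1-\lambda|\cos\omega$, and hence
$$1-|\lambda|\ge\tfrac12|1-\lambda|\cos\omega. \tag{5.1}$$

**Lemma 5.1.** *Let $\Delta$ be a compact subset of $\Sigma_\omega\cap(\mathbb D\cup\{1\})$, and let $w$ be a weight with $\sum(w_n/n)^{1+\beta}<\infty$. There are functions $F_k$, continuous on $\Sigma_\omega\setminus\{1\}$ and holomorphic in the interior of $\Sigma_\omega$, such that:*

1. *$|F_k|\le1$, and $F_k\to1$ locally uniformly on $\Sigma_\omega\setminus\{1\}$;*
2. *$|\lambda^nF_k(\lambda)|\le C_ke^{-w_n}$ for all $\lambda\in\Delta\setminus\{1\}$ and $n\ge0$.*

*Proof.* By (5.1) and compactness, there is $c>0$ with $|\lambda|\le e^{-c|1-\lambda|}$ on $\Delta$. Put $t_j=2^{-j}$ and $s_j=c\,t_j^{1/\beta}$. We have
$$t_jw^*(s_{j+1})\le4\int_{t_{j+2}}^{t_{j+1}}w^*(ct^{1/\beta})\,dt,$$
so $\sum_jt_jw^*(s_{j+1})<\infty$ by Lemma 2.1.

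For $\lambda\in\Sigma_\omega\setminus\{1\}$ let $\zeta=(1-\lambda)^\beta$, so that $\operatorname{Re}\zeta\ge0$. Define
$$F_k(\lambda)=\exp\Big(-4\sum_{j\ge k}w^*(s_{j+1})\frac{t_j}{t_j+\zeta}\Big).$$
Each summand has non-negative real part and modulus at most $t_jw^*(s_{j+1})/|\zeta|$. This proves the regularity assertions and (1).

Let $\lambda\in\Delta\setminus\{1\}$. Suppose that $t_{j+1}<|\zeta|\le t_j$ for some $j\ge k$. Then $\operatorname{Re}\frac{t_j}{t_j+\zeta}\ge\frac14$, so
$$|\lambda^nF_k(\lambda)|\le e^{-ns_{j+1}}e^{-w^*(s_{j+1})}\le e^{-w_n}.$$
Otherwise $|\zeta|>t_k$, and $|\lambda^nF_k(\lambda)|\le e^{-ns_k}\le e^{w^*(s_k)}e^{-w_n}$. $\square$

**Lemma 5.2.** *Let $0<2\varepsilon\le\min(\cos\omega,\frac12)$ and $\psi(z)=1-\varepsilon(1-z)^{1/\beta}$. Then*
$$\psi(\overline{\mathbb D})\subseteq\Sigma_\omega\cap\{|1-\lambda|\le2\varepsilon\},$$
*$|\psi|<1$ on $\overline{\mathbb D}\setminus\{1\}$, and $M_\psi\in\mathcal R_1$. If $E_w(M_\psi^N)\ne\{0\}$ for some integer $N\ge1$, then $\sum(w_n/n)^{1+\beta}<\infty$.*

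*Proof.* The inclusion holds because $\operatorname{Re}(1-z)\ge0$ and $|1-z|\le2$. So (5.1) applies to every value of $\psi$. It gives the bound on $|\psi|$, and also
$$|e^{i\theta}-1|\le|e^{i\theta}-\psi(z)|+|1-\psi(z)|\le\Big(1+\frac2{\cos\omega}\Big)|e^{i\theta}-\psi(z)| .$$
Hence $M_\psi\in\mathcal R_1$.

Since $1-u\ge e^{-2u}$ for $0\le u\le\frac12$, we have $|\psi(e^{it})|^N\ge\exp(-2N\varepsilon t^{1/\beta})$ for $0<t<\pi$. Apply Lemmas 2.2 and 2.1. $\square$

**Proof of Theorem A(b).** If $\sum(w_n/n)^p<\infty$, then summing over a block $[n,2n)$ and using monotonicity gives $w_n=O(n^{1-1/p})$. It follows that the condition in Theorem A(b) is equivalent to
$$\sum(w_n/n)^p<\infty\quad\text{for every }p>2. \tag{5.2}$$
Lemma 5.2, with $\beta=p-1$ and $N=1$, shows that (5.2) is necessary.

For sufficiency, let $T\in\mathcal R_1$. Choose $0<c\le1/(2\pi)$ with $d(\theta)\ge2c|\theta|$ on $[-\pi,\pi]$, and put
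$$\Delta=\{re^{i\theta}:|\theta|\le\pi,\ 0\le r\le1-c|\theta|\}.$$
For $\lambda=re^{i\theta}$ we have $|1-\lambda|\le|1-r|+|\theta|$. On $\Delta$ this gives $|1-\lambda|\le(1+1/c)\operatorname{Re}(1-\lambda)$, so $\Delta\subseteq\Sigma_\omega$ for some $\omega<\pi/2$.

If $\theta\neq0$ and $|r-1|\le c|\theta|$, the Neumann series gives $\|R(\lambda,T)\|\le1/(c|\theta|)$. If $r-1>c|\theta|$, power-boundedness gives $\|R(\lambda,T)\|\le C/(r-1)$. Thus $(1-\lambda)R(\lambda,T)$ is defined and bounded outside $\operatorname{int}\Delta\cup\{1\}$. Deforming a large circle onto $\partial\Delta$, with a vanishing detour around $1$, yields
$$I-T=\frac1{2\pi i}\int_{\partial\Delta}(1-\lambda)R(\lambda,T)\,d\lambda .$$

By (5.2) we may take $F_k$ from Lemma 5.1. Put
$$B_k=\frac1{2\pi i}\int_{\partial\Delta}F_k(\lambda)(1-\lambda)R(\lambda,T)\,d\lambda .$$
As in (3.4), multiplication by $T^n$ inserts the factor $\lambda^n$ in the integrand. So $\|T^nB_k\|=O(e^{-w_n})$ for each $k$. By dominated convergence, $B_k\to I-T$ in norm. Hence $\operatorname{Ran}(I-T)\subseteq\overline{E_w(T)}$, and $T$ attains $w$. $\square$

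## 6. Products of orthogonal projections

Fix $N\ge3$. Let $\Pi_N$ be the convex hull of the $N$-th roots of unity, and put
$$\Delta_N=\{\mu^N:\mu\in\Pi_N\},\qquad\omega=\frac\pi2-\frac\pi N,\qquad\beta=\frac{\pi}{2\omega}=\frac N{N-2}.$$
Then $1+\beta=(2N-2)/(N-2)$ is the exponent in Theorem C. The geometry of $\Delta_N$ is known [10]. We include a proof of the fact we need.

**Lemma 6.1.** *$\Delta_N$ is a compact subset of $\Sigma_\omega\cap(\mathbb D\cup\{1\})$.*

*Proof.* Only the inclusion in $\Sigma_\omega$ needs proof. With $a=\pi/N$, it is equivalent to
$$\operatorname{Re}(e^{\pm ia}\mu^N)\le\cos a\qquad(\mu\in\Pi_N).$$
By homogeneity and symmetry, it suffices to consider the boundary points $\mu=\rho e^{i\varphi}$ with $0\le\varphi\le a$ and $\rho=\cos a/\cos(\varphi-a)$. For these, $\cos(N\varphi+a)\le\cos(N\varphi-a)$. So we need only show that $\rho^N\cos(N\varphi-a)\le\cos a$.

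This is clear if $\cos(N\varphi-a)\le0$. Otherwise $|N\varphi-a|<\pi/2$. The number $\varphi-a$ is the mean of $N\varphi-a$ and $N-1$ copies of $-a$. Concavity of $\log\cos$ on $(-\pi/2,\pi/2)$ gives
$$\cos(N\varphi-a)\cos^{N-1}a\le\cos^N(\varphi-a),$$
which is the required inequality. $\square$

The Crouzeix–Palencia theorem [6] states that
$$\|p(A)\|\le(1+\sqrt2)\sup_{W(A)}|p|$$
for every polynomial $p$ and every bounded Hilbert space operator $A$, where $W(A)$ is the numerical range. The value of the constant plays no role here, so the earlier theorem of B. and F. Delyon [7] would also suffice. To obtain the exact angle, we apply the theorem to an $N$-th root of the product, acting on a larger space.

**Proposition 6.2.** *There is a constant $K_N$ such that every product $T=P_N\cdots P_1$ of orthogonal projections on a Hilbert space $H$ satisfies*
$$\|q(T)\|\le K_N\max_{\Delta_N}|q|\qquad\text{for all polynomials }q .$$

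*Proof.* Let $H_k=\operatorname{Ran}P_k$, with indices taken modulo $N$. On $H_1\oplus\dots\oplus H_N$ define
$$(Ay)_k=P_ky_{k-1}.$$
This is a compression of the cyclic shift $U$ on $H^N$. Since $U$ is unitary and $U^N=I$, we have $W(A)\subseteq W(U)\subseteq\Pi_N$.

The operator $A^N$ leaves the summand $H_N$ invariant and acts on it as $S=T|_{H_N}$. Applying the Crouzeix–Palencia theorem to $p(\mu)=q(\mu^N)$ gives
$$\|q(S)\|\le(1+\sqrt2)\max_{\Delta_N}|q| .$$

To pass from $S$ to $T$, write $q(\lambda)=q(0)+\lambda q_1(\lambda)$. Since $\operatorname{Ran}T\subseteq H_N$, we have $q(T)=q(0)I+q_1(S)T$. The set $\Delta_N$ contains the disc $|\lambda|\le\rho_N:=\cos^N(\pi/N)$. By the maximum principle on this disc, $\max_{\Delta_N}|q_1|\le2\rho_N^{-1}\max_{\Delta_N}|q|$. The result follows. $\square$

**Proof of Theorem C.** *Sufficiency.* Suppose that $\sum(w_n/n)^{1+\beta}<\infty$. Take $F_k$ from Lemma 5.1 with $\Delta=\Delta_N$, and put $G_k(\lambda)=(1-\lambda)F_k(\lambda)$, with $G_k(1)=0$.

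The function $G_k$ is continuous on the compact convex set $\Sigma_\omega\cap\overline{\mathbb D}$ and holomorphic in its interior. It is therefore a uniform limit of polynomials $q_l$ on that set. By Proposition 6.2, the norm limit $B_k=\lim_lq_l(T)$ exists and satisfies
$$\|T^nB_k\|\le K_N\max_{\lambda\in\Delta_N}|\lambda^nG_k(\lambda)|\le2K_NC_k\,e^{-w_n}.$$
By the same proposition and Lemma 5.1(1),
$$\|B_k-(I-T)\|\le K_N\sup_{\lambda\in\Delta_N\setminus\{1\}}|1-\lambda|\,|F_k(\lambda)-1|\longrightarrow0 .$$
Hence $\operatorname{Ran}(I-T)\subseteq\overline{E_w(T)}$, and $T$ attains $w$.

*Necessity.* Let $\nu=e^{2\pi i/N}$. Near the point $1$, the triangle with vertices $1,\nu,\bar\nu$ coincides with $\Sigma_\omega$. Take $\psi$ from Lemma 5.2, with $\varepsilon$ so small that $\psi(\overline{\mathbb D})$ lies in this triangle. Barycentric coordinates give continuous functions $p_0,p_1,p_2\ge0$ on $\mathbb T$ with
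$$p_0+p_1+p_2=1,\qquad\psi=p_0+\nu p_1+\bar\nu p_2 .$$
Define $v_k:\mathbb T\to\mathbb C^3$ by
$$v_k=\big(\sqrt{p_0},\ \nu^{-k}\sqrt{p_1},\ \nu^{k}\sqrt{p_2}\big),\qquad0\le k\le N.$$
Then $v_N=v_0$. At each point of $\mathbb T$ we have $|v_k|=1$ and $\langle v_{k-1},v_k\rangle_{\mathbb C^3}=\psi$.

In $H=L^2(\mathbb T;\mathbb C^3)$ consider the subspaces
$$H_k=\{fv_k:f\in H^2\},\qquad1\le k\le N.$$
They are closed, because $f\mapsto fv_k$ is isometric. Let $P_k$ be the orthogonal projection onto $H_k$.

For $f\in H^2$, the vector $\psi fv_k$ belongs to $H_k$, and $fv_{k-1}-\psi fv_k$ is pointwise orthogonal to $v_k$. So $P_k(fv_{k-1})=\psi fv_k$. The product $T=P_N\cdots P_1$ therefore satisfies
$$T(fv_N)=\psi^Nfv_N\qquad(f\in H^2).$$
In particular $T\ne0$.

For any $x\in H$ we have $Tx=fv_N$ for some $f\in H^2$, and $\|T^{n+1}x\|=\|\psi^{Nn}f\|_{H^2}$. Thus $T^n\to0$ strongly and $Z_T=H$. If $x\in E_w(T)$, then $f\in E_w(M_\psi^N)$, because $w_{n+1}\ge w_n$. If the series diverges, Lemma 5.2 forces $f=0$. So $E_w(T)=\operatorname{Ker}T$, which is a proper closed subspace of $H$. $\square$

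Theorem C also holds for real Hilbert spaces. For sufficiency, complexify and take real parts. For necessity, regard the example as a real Hilbert space.

## 7. Projection methods in Banach spaces

Theorem A improves (1.1) in each application in [3, Sections 4 and 5]. For example, the convex combinations of products of type-D projections, and of Douglas–Rachford operators, considered there belong to $\mathcal R_2$. They therefore converge at the rate $\exp(-n^{1/3}/\log n)$ on a dense subspace.

For a product of $N$ contractive projections on a $q$-uniformly convex space, [3] obtains the resolvent exponent $\alpha=q^N$. The standard telescoping argument gives $\alpha=q$, and hence a rate that does not depend on $N$.

**Corollary 7.1.** *Suppose that the modulus of convexity of $X$ satisfies $\delta_X(\varepsilon)\ge c\varepsilon^q$, where $c>0$ and $q\ge2$. Let $T=P_N\cdots P_1$ be a product of contractive projections on $X$. Then $T\in\mathcal R_q$, and on a dense subspace of $X$,*
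$$\|T^nx-P_Tx\|=O\big(\exp(-n^{1/(q+1)}/\log n)\big).$$

*Proof.* Let $P$ be a contractive projection and $0<\|y\|\le1$. Since $\|Py\|\le\|(y+Py)/2\|$, uniform convexity applied to $y/\|y\|$ and $Py/\|y\|$ gives
$$c\|y-Py\|^q\le\|y\|^{q-1}(\|y\|-\|Py\|)\le\|y\|-\|Py\| .$$
Summing over the $N$ factors and using Hölder's inequality, we get
$$c\|x-Tx\|^q\le N^{q-1}(1-\|Tx\|)\qquad(\|x\|=1).$$
Put $\eta=\|(e^{i\theta}-T)x\|\le2$. Then $1-\|Tx\|\le\eta$, so
$$|e^{i\theta}-1|\le\eta+\|x-Tx\|\le C\eta^{1/q}.$$
Every point of $\sigma(T)\cap\mathbb T$ is an approximate eigenvalue, so this inequality shows that $T\in\mathcal R_q$. Since $X$ is reflexive, Theorem A(a) gives the stated rate. $\square$

## References

1. L. Arnold, *Rates of decay for $(\alpha,\beta)$-Ritt–Kreiss operators*, arXiv:2606.14323.
2. C. Badea and D. Seifert, *Ritt operators and convergence in the method of alternating projections*, J. Approx. Theory 205 (2016), 133–148.
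3. C. Badea and D. Seifert, *Quantified asymptotic behaviour of Banach space operators and applications to iterative projection methods*, arXiv:1704.00437.
4. R. Beals, *Semigroups and abstract Gevrey spaces*, J. Funct. Anal. 10 (1972), 300–308.
5. P. A. Borodin and E. Kopecká, *Alternating projections, remotest projections, and greedy approximation*, J. Approx. Theory 260 (2020).
6. M. Crouzeix and C. Palencia, *The numerical range is a $(1+\sqrt2)$-spectral set*, SIAM J. Matrix Anal. Appl. 38 (2017), 649–655.
7. B. Delyon and F. Delyon, *Generalization of von Neumann's spectral sets and integral representation of operators*, Bull. Soc. Math. France 127 (1999), 25–41.
8. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
9. B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.
10. M.-S. Li and Y.-X. Tan, *On the Bargmann invariants for quantum imaginarity*, arXiv:2412.08022.
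11. G. Pierra, *Decomposition through formalization in a product space*, Math. Programming 28 (1984), 96–115.
12. S. S. Pratapsi, J. Gouveia, L. Novo and E. F. Galvão, *An elementary characterization of Bargmann invariants*, arXiv:2506.17132.
13. S. Reich and R. Zalas, *The optimal error bound for the method of simultaneous projections*, arXiv:1704.00308.
14. S. Reich and R. Zalas, *Polynomial estimates for the method of cyclic projections in Hilbert spaces*, arXiv:2205.13843.
15. D. Seifert, *Rates of decay in the classical Katznelson–Tzafriri theorem*, J. Anal. Math. 130 (2016), 329–354.
16. M. Wakaiki, *Characterization of decay rates for discrete operator semigroups*, Studia Math. 286 (2026).
17. J. Xu, *Numerical ranges of Bargmann invariants*, arXiv:2506.13266.
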